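\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\Log}{\mathop{\rm Log}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Functions of non-normal matrices:\\ plane waves and optimal quantum algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a function which is holomorphic and bounded by $1$ in a convex domain is a superposition of bounded plane waves, with total weight below an absolute constant. We use this to determine the quantum query complexity of eigenvalue transformation on an arbitrary convex enclosure $K$ of the numerical range. If $f$ is holomorphic and bounded by $1$ within distance $\delta$ of $K$, then $f(A)$ can be block encoded, with absolute normalization and error $\varepsilon$, from $O(\delta^{-1}\log(1/\varepsilon))$ queries to a block encoding of $A$. This order is optimal for every $K$ of diameter at least $\delta$ in the disk of radius $1/2$. We also show, for each individual function, that a circuit which is correct on the scalars $z\in K$ gives one for all matrices with numerical range in $K$. The price is a logarithmic factor in the number of queries and a fixed power of the error.
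\end{abstract}

\paragraph{2020 Mathematics subject classification\,:} 47A60 ; 15A60 ; 30E20 ; 68Q12

\noindent{\bf Keywords\,:} numerical range, plane wave, double layer potential, quantum eigenvalue transformation

\section{Introduction}
Let $A$ be a square complex matrix and $W(A)=\{\langle Av,v\rangle:\|v\|=1\}$ its numerical range. For $\theta\in\R$ we set
\[
\ell_\theta(z)=\Re(e^{-i\theta}z),\qquad H_\theta=\tfrac12\big(e^{-i\theta}A+e^{i\theta}A^*\big).
\]
A function of the form $q(\ell_\theta(z))$ is called a plane wave. Its matrix counterpart $q(H_\theta)$ is a function of a Hermitian matrix, however far from normal $A$ may be. We say that $F$ has an \emph{expansion of cost $\kappa$} on a set $E\subset\C$ if there are Borel functions $q$ and $M$ such that
\begin{equation}\label{exp}
F(z)=\int_0^\pi q(\theta,\ell_\theta(z))\,d\theta\ \ (z\in E),\qquad \sup_{x\in\R}|q(\theta,x)|\le M(\theta),\qquad \int_0^\pi M(\theta)\,d\theta\le\kappa .
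\end{equation}
Costs add when functions are added. They are unchanged by similarities of the plane and by complex conjugation of $F$. Throughout, $C$ and $c$ stand for positive absolute constants, whose values may vary unless they carry an index. We write $K_\delta=\{z:\dist(z,K)<\delta\}$.

\begin{theorem}\label{th1}
There is an absolute constant $C_1\ge1$ with the following property. If $f$ is holomorphic and $|f|\le1$ in a convex open set $\Omega$, then $f$ has an expansion of cost $C_1$ on every compact subset of $\Omega$.
\end{theorem}

The difficulty lies in thin domains, since $C_1$ does not depend on the shape of $\Omega$. For matrices we deduce a finite formula.

\begin{theorem}\label{th2}
Let $K$ be a compact convex subset of the closed unit disk, $0<\delta\le1$ and $0<\varepsilon\le1/2$. Assume that $f$ is holomorphic and $|f|\le1$ in $K_\delta$. Then there are an integer $N\le C\delta^{-1}\log(1/\varepsilon)$ and polynomials $p_1,\dots,p_{3N}$ of degree at most $N$ such that, with $\theta_j=2\pi j/(3N)$,
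\[
\sum_{j=1}^{3N}\max_{[-1,1]}|p_j|\le 6C_1\qquad\text{and}\qquad\Big\|f(A)-\sum_{j=1}^{3N}p_j(H_{\theta_j})\Big\|\le\varepsilon
\]
for every matrix $A$, of any size, with $W(A)\subset K$.
\end{theorem}

We now describe the problem of quantum eigenvalue transformation. A \emph{block encoding} of $A$ is a unitary matrix $U$ whose upper left block is $A$. A \emph{circuit with $N$ queries} is a product of unitaries independent of $U$ and of $N$ factors, each equal to $U$, $U^*$ or a controlled version of these; auxiliary registers are allowed. We say that the circuit \emph{$(\lambda,\varepsilon)$-encodes $f$ on $K$} if its upper left block $B$ satisfies
\begin{equation}\label{enc}
\|\lambda B-f(A)\|\le\varepsilon
\end{equation}
for every block encoding of every $A$ with $W(A)\subset K$. We say that it does so \emph{on the scalars of $K$} if \eqref{enc} is required only for $A=z\in K$ and
\[
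U=U_z=\begin{pmatrix}z&\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&-\bar z\end{pmatrix}.
\]
The work needed to prepare the state $f(A)v/\|f(A)v\|$ from such a circuit is proportional to $\lambda N$, so both numbers matter.

For Hermitian matrices, optimal circuits are provided by the quantum singular value transformation \cite{gslw,mosh}. Low and Su \cite{losu} pointed out the lack of a framework of optimal query complexity for non-normal matrices, and treated general regions of the plane by Faber expansions. The next two theorems settle the problem for convex enclosures of the numerical range.

\begin{theorem}\label{th3}
{\rm(i)} Under the assumptions of Theorem \ref{th2}, there is a circuit with at most $C\delta^{-1}\log(1/\varepsilon)$ queries which $(24C_1,\varepsilon)$-encodes $f$ on $K$.

{\rm(ii)} Let $K\subset\{|z|\le1/2\}$ be compact and convex, and let $0<\delta\le\min(\diam K,1/12)$. There is a function $f$, holomorphic and bounded by $1$ in $K_\delta$, such that every circuit which $(\lambda,\varepsilon)$-encodes $f$ on the scalars of $K$, with $\lambda\ge1$ and $0<\varepsilon\le1/2$, makes at least $\delta^{-1}\big(c\log(1/\varepsilon)-\log(18\lambda)\big)/9$ queries.
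\end{theorem}

In the last theorem $f$ need not extend beyond $K$. It is a uniform limit of polynomials on $K$, and $f(A)$ is defined through the inequality of Crouzeix and Palencia \cite{crpa},
\begin{equation}\label{cp}
\|p(A)\|\le(1+\sqrt2)\max_{W(A)}|p| .
\end{equation}

\begin{theorem}\label{th4}
Let $K\subset\{|z|\le1/2\}$ be compact and convex, and let $f$ be continuous on $K$ and holomorphic in its interior. Assume that a circuit with $N\ge1$ queries $(1,\eta)$-encodes $f$ on the scalars of $K$, where $0<\eta\le1/2$. Then a circuit with at most $CN\log(1/\eta)$ queries $(C,C\eta^c)$-encodes $f$ on $K$.
\end{theorem}

Optimal circuits were already known for $e^{-tA}$ with $A$ accretive \cite{all,loso}, and for polynomials bounded on a disk \cite{gls,wlcl}. In particular, Wang, Liang, Chen and Liu \cite{wlcl} use the matrices $H_\theta$ and give an expansion \eqref{exp} for the disk; on other convex sets their normalization is a maximum over an enclosing disk. Ni and Ying \cite{niyi} brought the Weyl calculus to this subject, and we use it as they do. They treat general numerical ranges, with a normalization given by a Wiener norm. They estimate this norm by the maxima of $|f|$, $|f'|$ and $|f''|$, which may be of order $\delta^{-2}$. The contour integral method \cite{jian} has, up to logarithms, both $\lambda$ and $N$ of order $\delta^{-1}$ for a contour of length about $1$.

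For a polynomial $p$ and any convex $K$, the normalization $4\max_K|p|$ was reached recently in \cite{nt}, where a lower bound is also given. That setting is described by the degree $n$ and the diameter of $K$. No query bound in these two quantities can be of smaller order than $n^2/\diam K$, whereas we obtain the right order for each $K$; it is $n$ for a fixed domain with smooth boundary.

Theorem \ref{th1} is proved in section 2. We start from the double layer potential, as in \cite{dede,crpa,crgr}. The idea of moving the remaining integral inside the domain comes from \cite{bcd} and, for thin domains, from \cite{crzx}. The new point is that the pieces can be expanded in plane waves at a bounded cost. Section 3 contains the upper bounds, section 4 the lower bound, and section 5 the proof of Theorem \ref{th4}. Sections 6 and 7 give examples. We count queries only, and do not study the classical cost of computing the circuits.

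\section{Proof of Theorem \ref{th1}}
A compact subset of $\Omega$ lies in an open convex polygon $P$ with $\overline P\subset\Omega$. It suffices to expand $f$ on $P$.

After a similarity, $[0,1]$ is a diameter of $\overline P$. The lines $\Re z=0$ and $\Re z=1$ then meet $\overline P$ only at $0$ and $1$, and
\[
P=\{t+iy:\ 0<t<1,\ b_-(t)<y<b_+(t)\}.
\]
Here $b_+\ge0$ is concave and $b_-\le0$ is convex; both are piecewise affine and vanish at $0$ and $1$. We introduce the width and the midline
\[
h(t)=b_+(t)-b_-(t)\le1,\qquad m(t)=t+\tfrac i2\big(b_+(t)+b_-(t)\big),
\]
and the numbers
\[
t_0=\inf\{t\in(0,\tfrac12]:h(t)\le2t\},\qquad t_1=\sup\{t\in[\tfrac12,1):h(t)\le2(1-t)\}.
\]
Then $h(t_0)=2t_0$ and $h(t_1)=2(1-t_1)$. Since $h$ is concave, $h(t)\le2\min(t,1-t)$ on $[t_0,t_1]$. From $-b_+(t)/(1-t)\le b_+'(t)\le b_+(t)/t$, and the same inequalities for $-b_-$, we get
\begin{equation}\label{slope}
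|b_\pm'|\le2\quad\text{on }(t_0,t_1).
\end{equation}
For $v\in\partial P$ we set $\hat v=m(t)$, where $t$ is the point of $[t_0,t_1]$ nearest to $\Re v$.

\begin{lemma}\label{geo}
For every $v\in\partial P$ we have $|v-\hat v|\le10\dist(\hat v,\partial P)$.
\end{lemma}
\begin{proof}
Let $\hat v=m(t)$. If $t=0$ or $t=1$, then $\hat v=v$. Otherwise $\overline P$ contains the convex quadrilateral with vertices $0$, $1$ and $t+ib_\pm(t)$. The lines carrying its sides have slopes at most $2$ in modulus and pass at vertical distance $h(t)/2$ from $m(t)$. Hence $\dist(\hat v,\partial P)\ge h(t)/(2\sqrt5)\ge h(t)/5$.

It remains to check that $|v-\hat v|\le2h(t)$. This is clear if $\Re v=t$. If $x=\Re v<t_0$, concavity gives $|b_\pm(x)|\le|b_\pm(t_0)|(1-x)/(1-t_0)\le2|b_\pm(t_0)|$. Thus $|\Im(v-\hat v)|\le3h(t_0)/2$, while $|\Re(v-\hat v)|\le t_0=h(t_0)/2$. The case $\Re v>t_1$ is symmetric.
\end{proof}

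Let $v_j$ be the vertices of $P$, in counterclockwise order. For $z\in P$, let $z_j^*\notin\overline P$ be the mirror image of $z$ in the line carrying $[v_j,v_{j+1}]$. On this edge,
\[
\frac{d\sigma}{\sigma-z}-\frac{d\sigma}{\sigma-z_j^*}=2i\,d\arg(\sigma-z).
\]
The Cauchy formula therefore gives
\[
f(z)=s(z)+\frac1{2\pi i}\sum_j\int_{v_j}^{v_{j+1}}\frac{f(\sigma)\,d\sigma}{\sigma-z_j^*},\qquad s(z)=\frac1\pi\int_{\partial P}f(\sigma)\,d\arg(\sigma-z).
\]
This is the relation $f+\bar g=s$ of \cite{crpa,crgr} between the double layer potential $s$ and the Cauchy transform $g$ of $\bar f$. The $j$th integrand is holomorphic near $\overline P$. So we may replace the edge by the path which goes straight from $v_j$ to $\hat v_j$, follows the midline to $\hat v_{j+1}$, and goes straight to $v_{j+1}$. We obtain $f=s+G_1+G_2$, with
\begin{align*}
G_1(z)&=\frac1{2\pi i}\sum_j\int_{v_j}^{\hat v_j}f(\zeta)\Big(\frac1{\zeta-z_j^*}-\frac1{\zeta-z_{j-1}^*}\Big)d\zeta,\\
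G_2(z)&=\frac1{2\pi i}\int_{t_0}^{t_1}f(m(t))\Big(\frac{m'(t)}{m(t)-z_-^*(t)}-\frac{m'(t)}{m(t)-z_+^*(t)}\Big)dt .
\end{align*}
Here $z_\pm^*(t)$ is the mirror image of $z$ in the line carrying the edge through $t+ib_\pm(t)$. The theorem follows from the three statements below.

\begin{proof}[a) The function $s$ has an expansion of cost $2$]
If the line $\{\ell_\theta=x\}$ meets $P$, it meets $\partial P$ at two points $\sigma_1,\sigma_2$, and we set $q(\theta,x)=(f(\sigma_1)+f(\sigma_2))/\pi$. Otherwise we set $q(\theta,x)=0$. Taking $\arg(\sigma-z)$ as the variable in the definition of $s$, we get \eqref{exp} with $M=2/\pi$.
\end{proof}

\begin{proof}[b) The function $G_1$ has an expansion of cost $20\pi$]
Let $e^{i\varphi}$ range over the outward unit normals at a vertex $v=v_j$. The half-plane $\Pi_\varphi=\{z:\ell_\varphi(z-v)<0\}$ contains $P$, and the mirror image of $z$ in its boundary is $z_\varphi=v-e^{2i\varphi}(\overline{z-v})$. As $\varphi$ increases, $z_\varphi$ moves from $z_{j-1}^*$ to $z_j^*$, with $\partial_\varphi z_\varphi=2i(z_\varphi-v)$. Summing over the vertices, we find
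\[
G_1(z)=\int_0^{2\pi}u_\varphi(z)\,d\varphi,\qquad u_\varphi(z)=\frac1\pi\int_v^{\hat v}f(\zeta)\frac{z_\varphi-v}{(\zeta-z_\varphi)^2}\,d\zeta,
\]
where $v$ is the vertex with normal $e^{i\varphi}$.

If $\hat v=v$, then $u_\varphi=0$. Otherwise let $z\in\overline{\Pi_\varphi}\setminus\{v\}$. By Lemma \ref{geo}, the angle between $\hat v-v$ and $z_\varphi-v$ is at least $\gamma=\arcsin(1/10)$, whence
\[
|u_\varphi(z)|\le\frac1\pi\int_0^\infty\frac{dr}{r^2-2r\cos\gamma+1}=\frac{\pi-\gamma}{\pi\sin\gamma}\le10 .
\]
Thus $u_\varphi$ is bounded and antiholomorphic in $\Pi_\varphi$, and continuous up to the boundary except at $v$. It is the Poisson integral of its boundary values, and the Poisson measure is $\frac1\pi|d\arg(\sigma-z)|$. This is an expansion \eqref{exp} with $M=10/\pi$: we take $q(\theta,x)=u_\varphi(\sigma)/\pi$, where $\sigma$ is the point at which $\{\ell_\theta=x\}$ meets $\partial\Pi_\varphi$, and $q=0$ if $\sigma=v$ or if the lines are parallel. It remains to integrate in $\varphi$.
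\end{proof}

\begin{proof}[c) The function $G_2$ has an expansion of cost $C$]
Let $a_\pm(t)$ be the mirror image of $m(t)$ in the line used to define $z_\pm^*(t)$. A reflection is an involution of the form $w\mapsto\omega\bar w+\omega'$. Hence $m'/(m-z_\pm^*)$ is the complex conjugate of $a_\pm'/(a_\pm-z)$, and
\begin{equation}\label{G2}
\overline{G_2(z)}=\frac1{2\pi i}\int_{t_0}^{t_1}\overline{f(m(t))}\Big(\frac{a_+'(t)}{a_+(t)-z}-\frac{a_-'(t)}{a_-(t)-z}\Big)dt .
\end{equation}
The break points of $b_+$ and $b_-$ cut $(t_0,t_1)$ into finitely many intervals. On each of them $a_\pm=m+h\,e_\pm$, where $e_\pm$ is a constant outward normal vector of length $(1+b_\pm'^2)^{-1/2}\le1$. By \eqref{slope}, $a_\pm$ lies at a distance greater than $h/5$ beyond the corresponding line.

We first expand the bracket in \eqref{G2}, using the classical plane wave formula for the logarithm (cf.\ \cite{john}). For real $x\ne0$, put $\Log x=\log x$ if $x>0$ and $\Log x=\log|x|-i\pi$ if $x<0$. If $Z=re^{i\omega}$ with $|\omega-\varphi|<\pi/2$, then
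\begin{equation}\label{log}
\frac1\pi\int_\varphi^{\varphi+\pi}\Log\ell_\theta(Z)\,d\theta=\log\frac r2-i\Big(\varphi+\frac\pi2-\omega\Big)=\log Z+\text{const}.
\end{equation}
Fix a smooth radial probability density $\chi$ supported in $\{|w|\le1/5\}$. Set $\chi_0(x)=\int\chi(x+iy)\,dy$ and $L=\chi_0*\Log$. Then $L$ is smooth and $L'=k+i\pi\chi_0$, where $\chi_0$ is even and compactly supported, $k$ is odd, and $|k'(x)|\le C/(1+x^2)$.

On one of our intervals, we apply \eqref{log} to $Z=(z-a_\pm)/h-w$ with $|w|\le1/5$, choosing for $e^{i\varphi}$ the inward normal $e^{i\varphi_\pm}=-e_\pm/|e_\pm|$. We then average with the weight $\chi(w)$. The mean value property gives
\[
\log\frac{z-a_\pm(t)}{h(t)}+\text{const}=\frac1\pi\int_{\varphi_\pm}^{\varphi_\pm+\pi}L\big(\beta(t)-\ell_\theta(e_\pm)\big)\,d\theta,
\]
where $\beta=\beta_{\theta,\ell_\theta(z)}$ and
\[
\beta_{\theta,x}(t)=\frac{x-\ell_\theta(m(t))}{h(t)} .
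\]
We differentiate in $t$ and subtract the two formulas; the terms $h'/h$ cancel. When $\theta$ is replaced by $\theta+\pi$, the product $k(\beta-\ell_\theta(e_\pm))\beta'$ is unchanged and $\chi_0(\beta-\ell_\theta(e_\pm))\beta'$ changes sign. So both integrals can be moved to $[0,\pi]$, and the bracket in \eqref{G2} equals $\int_0^\pi\rho(t,\theta,\beta(t))\,\beta'(t)\,d\theta$, with
\[
\rho(t,\theta,y)=\frac{k(y-\ell_\theta(e_+))-k(y-\ell_\theta(e_-))}\pi\pm i\chi_0(y-\ell_\theta(e_+))\pm i\chi_0(y-\ell_\theta(e_-)).
\]
The two signs depend on $t$ and $\theta$ only. Since $|e_\pm|\le1$, we have $|\rho(t,\theta,y)|\le C/(1+y^2)$. We now define
\[
q(\theta,x)=\frac1{2\pi i}\int_{t_0}^{t_1}\overline{f(m(t))}\,\rho(t,\theta,\beta_{\theta,x}(t))\,\beta_{\theta,x}'(t)\,dt .
\]
By Fubini's theorem, this gives the required expansion of $\overline{G_2}$ as soon as
\begin{equation}\label{var}
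\int_{t_0}^{t_1}\frac{|\beta_{\theta,x}'(t)|}{1+\beta_{\theta,x}(t)^2}\,dt\le M_0(\theta)\quad\text{for all }x,\qquad\text{with}\quad\int_0^\pi M_0(\theta)\,d\theta\le C .
\end{equation}

To prove \eqref{var}, fix $\theta\in(0,\pi)$ and $x$. On each of our intervals $\beta_{\theta,x}$ is a quotient of affine functions, so it is constant or strictly monotone. We discard the finitely many constant values. The left side of \eqref{var} is then $\int_\R n(y)(1+y^2)^{-1}dy$, where $n(y)$ is the number of solutions $t\in(t_0,t_1)$ of
\[
\psi(t):=t\cos\theta+\big(\tfrac12\sin\theta+y\big)b_+(t)+\big(\tfrac12\sin\theta-y\big)b_-(t)=x,
\]
and $\psi-x$ vanishes identically on no interval. If $|y|\ge\frac12\sin\theta$, then $\psi$ is concave or convex, and $n(y)\le2$.

Otherwise $y=(\mu-\frac12)\sin\theta$ with $0<\mu<1$, and $\psi'=(\cot\theta+b_\mu')\sin\theta$, where $b_\mu=\mu b_++(1-\mu)b_-$. Let $\nu(\mu,\theta)$ be the number of break points in $(t_0,t_1)$ at which $-\cot\theta$ belongs to the closed interval between the left and right slopes of $b_\mu$. These points cut $(t_0,t_1)$ into pieces on which $\psi$ is strictly monotone or affine, so $n(y)\le1+\nu(\mu,\theta)$. We may therefore take
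\[
M_0(\theta)=2\pi+\int_0^1\nu(\mu,\theta)\,d\mu .
\]
Finally, $\int_0^\pi\nu(\mu,\theta)\,d\theta$ is the total variation of $\arctan b_\mu'$ on $(t_0,t_1)$. It is at most $4$, because $b_+'$ and $b_-'$ are monotone and satisfy \eqref{slope}. Hence $\int_0^\pi M_0\le2\pi^2+4$.
\end{proof}

\section{Proofs of Theorem \ref{th2} and Theorem \ref{th3}\,(i)}
We need the following result of Anderson \cite{ande}; see also \cite[section 3]{niyi}.

\begin{lemma}\label{weyl}
Let $A=X+iY$ with $X$ and $Y$ Hermitian matrices. There is a matrix-valued distribution $\mathcal W$ on $\R^2=\C$, with support in $W(A)$, such that $\mathcal W\big((ax+by)^n\big)=(aX+bY)^n$ for all $a,b\in\C$ and $n\ge0$.
\end{lemma}

By density of the polynomials, $\mathcal W(q\circ\ell_\theta)=q(H_\theta)$ for $q\in C^\infty(\R)$. By Runge's theorem, $\mathcal W(F)=f(A)$ if $F$ agrees near $W(A)$ with a holomorphic function $f$.

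\begin{proof}[Proof of Theorem \ref{th2}]
Theorem \ref{th1} gives an expansion $(q,M)$ of $f$, of cost $C_1$, on the closure of $K_{\delta/2}$. Let $n=\lceil\log(C_1/\varepsilon)\rceil$. We dilate $\chi$ by the factor $\delta/n$, keeping its mass equal to $1$, and convolve \eqref{exp} $n$ times with the result. The convolution kernel is radial and supported in $\{|w|\le\delta/5\}$, so $f$ is unchanged on $K_{\delta/4}$:
\[
f(z)=\int_0^\pi\tilde q(\theta,\ell_\theta(z))\,d\theta,\qquad z\in K_{\delta/4}.
\]
Here $\tilde q(\theta,\cdot)$ is $q(\theta,\cdot)$ convolved $n$ times with $\frac n\delta\chi_0(\frac n\delta\,\cdot)$. Putting one derivative on each factor, we get
\[
|\tilde q(\theta,x)|\le M(\theta),\qquad|\partial_x^n\tilde q(\theta,x)|\le(C_2n/\delta)^nM(\theta),\qquad C_2=\max(1,\|\chi_0'\|_{L^1}).
\]
Every other $x$-derivative is also bounded by a multiple of $M(\theta)$. We may thus apply $\mathcal W$ under the integral sign, and
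\begin{equation}\label{exact}
f(A)=\int_0^\pi\tilde q(\theta,H_\theta)\,d\theta .
\end{equation}

Jackson's theorem \cite[chapter 4]{chen} states that, for $N>n$, a function $u\in C^n[-1,1]$ lies within
\[
\frac{(\pi/2)^n\max|u^{(n)}|}{(N+1)N\cdots(N-n+2)}
\]
of the polynomials of degree at most $N$. We take $N=\lceil e\pi C_2n/\delta\rceil\ge2n$, and let $p(\theta,\cdot)$ be the best uniform approximation of degree at most $N$ to $\tilde q(\theta,\cdot)$ on $[-1,1]$. It is measurable in $\theta$, since best approximation is a continuous map. The error is at most $e^{-n}M(\theta)$, so $|p(\theta,\cdot)|\le2M(\theta)$ on $[-1,1]$. As the spectrum of $H_\theta$ lies in $[-1,1]$, formula \eqref{exact} gives
\[
\Big\|f(A)-\int_0^\pi p(\theta,H_\theta)\,d\theta\Big\|\le C_1e^{-n}\le\varepsilon .
\]

Let $F_d$ be the Fej\'er kernel of degree $d$ and mean $1$, and let $V=2F_{2N-1}-F_{N-1}$. For every trigonometric polynomial $T$ of degree at most $N$,
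\[
T(\theta)=\frac1{3N}\sum_{j=1}^{3N}V(\theta-\theta_j)T(\theta_j),\qquad\text{while}\qquad\frac1{3N}\sum_{j=1}^{3N}|V(\theta-\theta_j)|\le3 .
\]
We apply this, for each $\theta$, to $T(\theta')=p(\theta,H_{\theta'})$. The theorem follows with
\[
p_j(x)=\frac1{3N}\int_0^\pi V(\theta-\theta_j)\,p(\theta,x)\,d\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\,{\rm(i)}]
We use the following result \cite[Theorem 56]{gslw}. If $p$ is a real polynomial of degree at most $N$ with $|p|\le1/2$ on $[-1,1]$, then $O(N)$ queries to a block encoding of a Hermitian matrix $H$ give a block encoding of $p(H)$.

A block encoding of $H_\theta$ costs two controlled queries: we conjugate $e^{-i\theta}U\oplus e^{i\theta}U^*$ by a Hadamard gate on the selecting qubit. Splitting the $p_j$ of Theorem \ref{th2} into real and imaginary parts and rescaling them, we get
\[
\sum_jp_j(H_{\theta_j})=\sum_lw_lB_l,\qquad w_l\ge0,\qquad\sum_lw_l\le24C_1 .
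\]
Each $B_l$ is the upper left block of a circuit with $O(N)$ queries. After adding a term with $B_l=0$, we have $\sum w_l=24C_1$.

We pad these circuits so that they all call controlled $U$ and controlled $U^*$ in the same alternating order. They then differ only in the gates between the queries, and these gates can be controlled by a register holding $l$. Hence all the circuits run in superposition with $O(N)$ queries in total. We prepare the register in the state with amplitudes $(w_l/24C_1)^{1/2}$, run the circuits, and undo the preparation. The upper left block of the result is $\sum_lw_lB_l/(24C_1)$.
\end{proof}

\noindent{\bf Remark.} {\it We have not tried to make $C_1$ small. By \eqref{cp}, $\|f(A)\|\le1+\sqrt2$. Uniform singular value amplification \cite[Theorem 30]{gslw} therefore lowers the normalization to $3$, at the cost of one more factor $O(\log(1/\varepsilon))$ in the number of queries.}

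\section{Scalar inputs and proof of Theorem \ref{th3}\,(ii)}
In this section and the next, $K\subset\{|z|\le1/2\}$, and $D(a,R)$ is the closed disk of center $a$ and radius $R$. The following lemma is an analytic form of the polynomial method \cite{bbcmw}.

\begin{lemma}\label{line}
Assume that a circuit with $N$ queries $(\lambda,\varepsilon)$-encodes $f$ on the scalars of $K$. Let $\Lambda$ be a line through a point $z_0\in K$. Then there is a function $g$, holomorphic on $D(z_0,1/4)$, such that
\[
|g(z)|\le\lambda e^{3N|z-z_0|},\qquad\text{and}\qquad|g-f|\le\varepsilon\ \text{ on }\Lambda\cap K\cap D(z_0,1/4).
\]
\end{lemma}
\begin{proof}
Write $\Lambda=z_0+\omega\R$ with $|\omega|=1$. For complex $\tau$ with $|\tau|\le1/4$, substitute $z_0+\omega\tau$ for $z$ and $\bar z_0+\bar\omega\tau$ for $\bar z$ in $U_z$ and in $U_z^*$. Both numbers have modulus at most $3/4$. So the square root is holomorphic in $\tau$, and its derivative has modulus at most $3/\sqrt7$. The two matrices are thus holomorphic, with derivatives of norm at most $3$. They are unitary for real $\tau$, so their norms are at most $1+3|\tau|$. We take for $g(z_0+\omega\tau)$ the upper left entry of the resulting circuit, multiplied by $\lambda$.
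\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\,{\rm(ii)}]
Let $[z_0,z_1]$ be a diameter of $K$, with direction $\omega$, and use the variable $\xi=\bar\omega(z-z_0)/\delta$. Then $K$ contains the segment $0\le\xi\le1$ and lies in $\{\Re\xi\ge0\}$. The function $f=1/(\xi+2)$ is therefore bounded by $1$ in $K_\delta$.

Take $g$ from Lemma \ref{line}, for the line through $z_0$ and $z_1$, and set $u=(\xi+2)g-1$. This function is holomorphic for $|\xi|\le3$, where $|u|\le6\lambda e^{9N\delta}$. Moreover $|u|\le3\varepsilon$ on $[0,1]$, and $u(-2)=-1$. Let $c$ be the harmonic measure of $[0,1]$ at $-2$ in the slit disk $\{|\xi|<3\}\setminus[0,1]$. The two constants theorem gives
\[
1\le(3\varepsilon)^c\,(6\lambda e^{9N\delta})^{1-c}\le18\lambda\,\varepsilon^c\,e^{9N\delta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th4}}
We call a quantity \emph{small} if its modulus is at most $C\eta^c$. Put $r=1/(100N)$. We will construct a function $F$, holomorphic and bounded by $C$ in $K_r$, such that $F-f$ is small on $K$. Then $\|F(A)-f(A)\|$ is small by \eqref{cp}, and Theorem \ref{th3}\,(i), applied to $F/C$ with $\delta=r$ and $\varepsilon=\eta$, concludes the proof.

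We may assume that $K$ is not a point. Note that $|f|\le3/2$ on $K$. The two constants theorem in a slit disk has the following consequence.
\begin{itemize}
\item[$(*)$] If $u$ is holomorphic and bounded by $C$ on $D(a,2R)$, and small on a segment of length $R/8$ issuing from $a$, then $u$ is small on $D(a,R)$.
\end{itemize}

\begin{proof}[a) Local approximation]
We claim that for each $\zeta\in K$ there is a function $g_\zeta$, holomorphic and bounded by $3$ on $D(\zeta,20r)$, such that $g_\zeta-f$ is small on $E=K\cap D(\zeta,5r)$.

Let $[z_0,a]$ be a diameter of $E$, and let $g_\zeta$ be given by Lemma \ref{line} for the line through $z_0$ and $a$. It is bounded by $e^{3/4}<3$ on $D(z_0,25r)\supset D(\zeta,20r)$. Let $b\in E$ lie off this line, and let $\tilde g$ be the corresponding function for the line through $z_0$ and $b$. We have $R:=|b-z_0|\le|a-z_0|\le10r$, and the angle $\gamma$ of the triangle $z_0ab$ at $z_0$ is less than $\pi/2$. This triangle, which lies in $K$, therefore contains the circular sector with vertex $z_0$, angle $\gamma$ and radius $R/2$.

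Let $J$ be the segment of length $R/8$ issuing from $z_0$ along the bisector. The power $\pi/\gamma>2$ maps the rescaled sector onto a half-disk of radius $1$, and maps $J$ into its axis of symmetry, within distance $1/16$ of the center. It follows that, seen from $J$, each straight side of the sector has harmonic measure at least $1/4$. Now $|g_\zeta-f|\le\eta$ on one of these sides and $|\tilde g-f|\le\eta$ on the other. So both functions are small on $J$, and so is $g_\zeta-\tilde g$. By $(*)$, $g_\zeta(b)-\tilde g(b)$ is small. Since $|\tilde g(b)-f(b)|\le\eta$, the claim follows.
\end{proof}

If $\diam K\le5r$, we take $F=g_\zeta$ for any $\zeta\in K$. From now on $\diam K>5r$, so that a segment of length $r$ in $K$ issues from every point of $K$.

\begin{proof}[b) Gluing]
Take a smooth nonnegative partition of unity $(\phi_j)$ of the plane, with supports of diameter at most $r$, bounded overlap, and $|\nabla\phi_j|\le C/r$. We keep the indices for which the support meets $K_r$. If the support of $\phi_j$ lies in the interior of $K$, we set $f_j=f$. Otherwise we choose $\zeta_j\in K$ such that the support lies in $D(\zeta_j,2r)$, and we set $f_j=g_{\zeta_j}$. The function $\Phi=\sum\phi_jf_j$ is smooth and bounded by $3$ in $K_r$, and $\Phi-f$ is small on $K$.

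If $z$ belongs to the supports of $\phi_i$ and $\phi_j$, then $f_i(z)-f_j(z)$ is small. This follows from a) when $z\in K$. When $z\notin K$, we have $f_i=g_{\zeta_i}$, $f_j=g_{\zeta_j}$ and $|\zeta_i-\zeta_j|\le4r$. By a), their difference is small on a segment of length $r$ in $K$ issuing from $\zeta_i$; by $(*)$, it is small on $D(\zeta_i,2r)$. Since $\bar\partial\Phi=\sum_j(f_j-f_i)\bar\partial\phi_j$ on the support of $\phi_i$, we see that $r\,\bar\partial\Phi$ is small in $K_r$. Moreover $\bar\partial\Phi$ vanishes outside $S=\{w\in K_r:\dist(w,\partial K)\le r\}$.
\end{proof}

\begin{proof}[c) Correction]
We modify the Cauchy kernel, as in the proof of Mergelyan's theorem \cite[chapter 20]{rudi}. By convexity, for $w\in S$ we can choose measurably a point $w^*$ with $|w-w^*|<4r$ and $\dist(w^*,K)>2r$. For $z\in K_r$ we set
\[
u(z)=\frac1\pi\int_S\frac{\bar\partial\Phi(w)}{z-w}\Big(\frac{w-w^*}{z-w^*}\Big)^2\,d{\rm Area}(w).
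\]
The kernel differs from $1/(\pi(z-w))$ by a function holomorphic in $z\in K_r$. Hence $F=\Phi-u$ is holomorphic in $K_r$. From $|z-w^*|\ge r$ we get $r+|z-w|\le6|z-w^*|$. The kernel is thus bounded by $Cr^2|z-w|^{-1}(r+|z-w|)^{-2}$, whose integral over the plane is $Cr$. So $u$ is small, and $F$ has the required properties.
\end{proof}

\section{Example 1: polynomials}
Let $K$ be a compact convex subset of the closed unit disk, not reduced to a point. For $n\ge1$, consider its Markov factor
\[
M_n(K)=\max\Big\{\max_K|p'|:\ \deg p\le n,\ \max_K|p|\le1\Big\}.
\]
Affine polynomials show that $M_n\ge\max(1,1/\diam K)$. If $\deg p\le n$ and $|p|\le1$ on $K$, then $|p^{(j)}|\le M_n^j$ on $K$. Taylor's formula gives $|p|\le e$ in $K_{1/M_n}$. By Theorem \ref{th3}\,(i), $p$ can be $(C,\varepsilon)$-encoded on $K$ with
\begin{equation}\label{markov}
O\big(M_n(K)\log(1/\varepsilon)\big)\ \text{ queries}.
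\end{equation}

Conversely, assume that $K\subset\{|z|\le1/2\}$, and choose such a $p$ and a point $z_0\in K$ with $|p'(z_0)|=M_n$. There is a point $z_1\in K$ at distance $1/(8M_n)$ from $z_0$, and $|p(z_1)-p(z_0)|\ge\frac18-\frac1{128}>\frac19$. On the other hand $\|U_{z_1}-U_{z_0}\|\le3|z_1-z_0|$, as in Lemma \ref{line}. If a circuit with $N$ queries $(\lambda,1/20)$-encodes $p$ on $K$, we get $3\lambda N/(8M_n)\ge\frac19-\frac1{10}$, whence
\[
\lambda N\ge M_n(K)/34 .
\]
At fixed precision, the worst-case complexity in degree $n$ is therefore of the exact order $M_n(K)$, with constants independent of $K$.\medskip

\noindent{\bf Remark.} {\it One always has $M_n(K)\le2e\,n^2/\diam K$ \cite{pomm}, and a segment attains this order. For a fixed domain with $C^2$ boundary the order of $M_n$ is $n$, and for a fixed convex polygon with smallest angle $\gamma$ it is $n^{2-\gamma/\pi}$; estimates of this kind go back to Szeg\H{o} \cite{szeg}. For the square, for instance, \eqref{markov} gives $O(n^{3/2}\log(1/\varepsilon))$ queries.}

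\section{Example 2: half-planes and sectors}
Let $t\ge1$, and let $K$ be the part of the closed unit disk where $\Re z\ge0$. The function $e^{-tz}$ is bounded by $e$ in $K_{1/t}$. Theorem \ref{th3}\,(i) encodes $e^{-tA}$ with absolute normalization and $O(t\log(1/\varepsilon))$ queries. This is the order obtained by Low and Somma \cite{loso} with a kernel designed for the exponential.

Now let $\Sigma=\{z\ne0:|\arg z|<\alpha\}$ with $0<\alpha\le\pi/2$, let $0<a<1$, and let $K$ be the intersection of $a+\overline\Sigma$ with the closed unit disk. Then $K_\delta\subset\Sigma$ for $\delta=a\sin\alpha$. Hence every function holomorphic and bounded by $1$ in $\Sigma$ can be $(24C_1,\varepsilon)$-encoded on $K$ with
\[
O\Big(\frac{\log(1/\varepsilon)}{a\sin\alpha}\Big)\ \text{ queries}.
\]
No decay at $0$ or at infinity is required, and the function need not extend beyond the sector. The bound is uniform, for instance, over all Blaschke products of $\Sigma$, and over the functions $\exp(-tz^{\pi/(2\alpha)})$, $t>0$.

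\end{document}
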